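\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\UD}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\di}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\STEP}[1]{\vskip1ex\noindent\textbf{Step~#1.}~}
\let\le=\leqslant
\let\ge=\geqslant

\title[Existence and dilatation of Becker extensions]{Existence of Becker extensions and the growth of their dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

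\begin{abstract}
By Becker's theorem, the initial element of a Loewner chain whose Herglotz function satisfies $|(p-1)/(p+1)|\le k<1$ has a $k$-quasiconformal extension to~$\C$. Gumenyuk and Hotta asked whether every normalized univalent function in the unit disk with a $q$-quasiconformal extension to~$\C$ arises in this way, with some $k<1$ depending only on~$q$. This was known for $q<1/3$. We prove it for all $q\in(0,1)$. We also show that the best constant $k=k_0(q)$ satisfies
$$
\log\frac1{1-k_0(q)}=\frac{\pi}{\sqrt{2(1-q)}}+O\Big(\log\frac1{1-q}\Big)\quad\text{as } q\to1.
$$
\end{abstract}

\maketitle

\section{Introduction}
Many criteria for quasiconformal (q.c.) extendibility of univalent functions follow from a theorem of Becker~\cite{Becker72,Becker76}, which builds the extension from the boundary values of a Loewner chain; see Sect.\,\ref{SS_Becker}. It is natural to ask which functions this method can reach.

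Let $\clS$ be the class of univalent functions $f$ in the unit disk~$\UD$ with $f(0)=0$, $f'(0)=1$, and let $\clS_q$ consist of those $f\in\clS$ that extend to $q$-q.c. automorphisms of~$\C$. Gumenyuk and Prause~\cite[Theorem~3]{GP} showed that not every $f\in\clS_q$ has a $q$-q.c. Becker extension. To measure the loss, denote by $k_0(q)$ the infimum of all $k\in(0,1)$ such that every $f\in\clS_q$ has a $k$-q.c. Becker extension, with $k_0(q):=1$ if there is no such~$k$. The following question is due to Gumenyuk and Hotta~\cite[Problem~1]{GH}.

\vskip1ex
\noindent\textbf{Problem.} Determine $k_*:=\sup\{q\in(0,1):k_0(q)<1\}$. Is it true that $k_*=1$?
\vskip1ex

They observed that $k_0(q)\le 6q$ and proved that $k_*>1/6$. They also asked \cite[Problem~2]{GH} whether each q.c.-extendible function has a Becker extension when $k$ may depend on the function. The best result known to us is Gumenyuk's bound $k_*\ge1/3$, see~\cite{Gum}, where the equality $k_*=1$ is stated as a conjecture. His proof modifies the Ahlfors\,--\,Weill extension, which is the source of the threshold~$1/3$.

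We prove the conjecture and determine $1-k_0(q)$ up to a power of~$1-q$.

\begin{theorem}\label{TH_MAIN}
We have $k_*=1$. More precisely, there are absolute constants $c,C>0$ such that for every $q\in(0,1)$,
\begin{equation}\label{EQ_main}
 c\,Q^{-19}e^{-\frac\pi2\sqrt Q}\le 1-k_0(q)\le C\,e^{-\frac\pi2\sqrt Q},\qquad Q:=\frac{1+q}{1-q}.
\end{equation}
The same holds if only Herglotz functions with $p(0,t)=1$ are admitted in the definition of~$k_0(q)$.
\end{theorem}

Thus both questions from~\cite{GH} have a positive answer. In particular, a function $f\in\clS$ maps $\UD$ onto a bounded quasidisk if and only if it is the initial element of a Loewner chain whose Herglotz function takes values in a compact subset of the right half-plane. The constant $\pi/2$ in~\eqref{EQ_main} is sharp. The exponent $19$ has not been optimized, and we do not know whether the power of~$Q$ can be removed.

Section~\ref{S_prelim} fixes the notation. In Sect.\,\ref{S_interp} we show how to join two nested domains by a Loewner chain whose Herglotz function is bounded away from the unit circle by a quantity that we control. The left inequality in~\eqref{EQ_main} is proved in Sect.\,\ref{SS_construction}\,--\,\ref{SS_existence}, starting with an outline. The right inequality is proved independently in Sect.\,\ref{SS_sharp}.

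\section{Preliminaries}\label{S_prelim}
The letters $c$ and $C$ denote positive absolute constants, which may change from one occurrence to the next. Constants implied in $O(\cdot)$ are also absolute. We write $\UH$ for the \emph{upper} half-plane and $\UD(z,r)$ for the open disk with center~$z$ and radius~$r$. A map is $k$-q.c. if its Beltrami coefficient is bounded by~$k$, i.e. if its \textsl{dilatation} is at most $(1+k)/(1-k)$. Double integrals are taken with respect to area.

\subsection{Loewner chains and Becker's theorem}\label{SS_Becker}
A \textsl{Loewner chain} is a family $(f_t)_{t\ge0}$ of univalent functions in~$\UD$ with $f_t(0)=0$ and increasing images, such that $t\mapsto f_t'(0)$ is locally absolutely continuous, equals~$1$ at $t=0$, and tends to~$\infty$. It satisfies the Loewner\,--\,Kufarev equation
\begin{equation}\label{EQ_PDE}
 \partial f_t(z)/\partial t=zf_t'(z)p(z,t),\qquad z\in\UD,\ \text{a.e. }t,
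\end{equation}
where the \textsl{Herglotz function} $p$ is measurable in~$t$, holomorphic in~$z$, and $\Re p\ge0$. The functions $w=f_t^{-1}(f_s(z))$, $t\ge s$, solve the equation $\partial w/\partial t=-w\,p(w,t)$. See \cite[\S6.1]{Pom} and~\cite{Becker76}.

\begin{result}[Becker \cite{Becker72,Becker76}]
Let $k\in[0,1)$. If the Herglotz function of $(f_t)$ satisfies
\begin{equation}\label{EQ_Becker}
 p(\UD,t)\subset U(k):=\{w:|w-1|\le k|w+1|\}\quad\text{for a.e. }t\ge0,
\end{equation}
then $e^{t+i\theta}\mapsto f_t(e^{i\theta})$ extends $f_0$ to a $k$-q.c. automorphism of~$\C$.
\end{result}
An extension obtained in this way is called a \textsl{$k$-q.c. Becker extension} of~$f_0$.

\subsection{Transition maps in the half-plane}\label{SS_transition}
Let $D$ be a bounded simply connected domain containing~$0$. We denote by $f_D:\UD\to D$ the Riemann map with $f_D(0)=0$, $f_D'(0)>0$, and put
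$$
 \tau(D):=\log f_D'(0),\qquad G_D:=-\log|f_D^{-1}|,\qquad D^{[s]}:=\{G_D>s\}=f_D(e^{-s}\UD).
$$
The Green function $G_D$ is extended by zero outside~$D$. For two such domains $D\subset D'$ there is a unique univalent map $\varphi=\varphi_{D,D'}:\UH\to\UH$ such that
$$
 f_{D'}(e^{i\varphi(z)})=f_D(e^{iz}),\qquad \varphi(z)-z\to i\big(\tau(D')-\tau(D)\big)\ \text{ as }\Im z\to+\infty.
$$
The function $\varphi(z)-z$ is $2\pi$-periodic, and $\varphi_{D,D''}=\varphi_{D',D''}\circ\varphi_{D,D'}$. Moreover,
$$
 \Im(\varphi(z)-z)=(G_{D'}-G_D)\big(f_D(e^{iz})\big)\ge0.
$$
By the maximum principle, this quantity is at most $d$ throughout~$\UH$ if and only if $G_{D'}\le d$ outside~$D$. In that case the Schwarz\,--\,Pick lemma and the inequality $G_{D'}\le G_D+d$ give
\begin{equation}\label{EQ_Bloch}
 |\varphi'(z)-1|\le \frac d{\Im z},\qquad \varphi(\{\Im z>s\})\supset\{\Im z>s+d\}\quad(s\ge0).
\end{equation}
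If $\varphi$ is continuous up to~$\Real$, the Schwarz formula reads
\begin{equation}\label{EQ_Schwarz}
 \varphi(z)-z=\frac1{2\pi}\int_0^{2\pi}\Lambda(z-x)\Im\varphi(x)\di x,\qquad \Lambda(z):=-\cot\frac z2.
\end{equation}
For $z\in\UH$ the kernel satisfies
\begin{equation}\label{EQ_kernel}
 \Im\Lambda(z)\ge\frac{2\Im z}{|z|^2},\qquad
 |\Lambda'(z)|=\frac1{\cosh\Im z-\cos\Re z}\le\frac C{\operatorname{dist}(z,2\pi\Z)^2}.
\end{equation}

By a \textsl{normalized chain} we mean an increasing family of such domains~$D_t$, with $t$ in an interval and $\tau(D_t)=t$. The functions $f_t:=f_{D_t}$ then satisfy~\eqref{EQ_PDE} with $p(0,t)=1$, and
\begin{equation}\label{EQ_ODE}
 \frac{\partial}{\partial t}\varphi_{D_s,D_t}(z)=i\,p\big(e^{i\varphi_{D_s,D_t}(z)},t\big)\quad\text{for a.e. }t>s.
\end{equation}
Every sequence of normalized chains on a compact interval has a subsequence along which $f_t(z)$ converges locally uniformly in~$(z,t)$; see \cite[\S6.1]{Pom}.

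Finally, if $w_1,w_2$ lie in the right half-plane at distance at most $\log L$ in the hyperbolic metric $|\mathrm dw|/\Re w$, then
\begin{equation}\label{EQ_hyp}
 |w_1-w_2|^2\le L\,\Re w_1\Re w_2.
\end{equation}

\subsection{Two topological facts}
We use two standard forms of Brouwer's theorem.

\textsl{The Knaster\,--\,Kuratowski\,--\,Mazurkiewicz lemma}~\cite{KKM}. Let $X_1,\dots,X_N$ be closed subsets of a simplex with vertices $e_1,\dots,e_N$. If for each $J\subset\{1,\dots,N\}$ the face spanned by $e_j$, $j\in J$, is covered by the sets $X_j$, $j\in J$, then $\bigcap_jX_j\ne\emptyset$.

\textsl{The Poincar\'e\,--\,Miranda theorem}~\cite{Kulpa}. Let $m_1,\dots,m_N$ be continuous real functions on $[a,b]^N$. If $m_j(\beta)\le0$ whenever $\beta_j=a$ and $m_j(\beta)\ge0$ whenever $\beta_j=b$, then these functions have a common zero.

\section{Loewner chains joining two given domains}\label{S_interp}
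By~\eqref{EQ_ODE}, a bound for the Herglotz function implies a bound for $|\varphi(z)-z|$. In this section we prove a partial converse, which does not involve quasiconformality.

\begin{proposition}\label{PR_interp}
Let $A$ and $B$ be Jordan domains with $0\in A$ and $\overline A\subset B$, and let $a:=\tau(B)-\tau(A)$. Suppose that $|\varphi_{A,B}(z)-z|\le d$ in~$\UH$. Then there is a normalized chain starting at~$A$ and ending at~$B$ whose Herglotz function satisfies
$$
 |p(e^{iz},t)|\le Cd/a\quad\text{for }\Im z\ge2d\text{ and a.e. }t.
$$
\end{proposition}

We cut $B\setminus A$ into cells and fill each cell at a constant rate. For disjoint slits, the existence of constant rates is a theorem of Prokhorov~\cite{Prokhorov}, Roth and Schlei{\ss}inger~\cite{RS}, and B\"ohm and Schlei{\ss}inger~\cite{BS}. The idea of growing the pieces in turn is taken from~\cite{RS}.

\begin{proof}
We may assume that $B=\UD$. Write $\varphi:=\varphi_{A,\UD}$ and note that $0<a\le d$. If $d\ge1/10$, any normalized chain from $A$ to~$B$ will do, because $|p(e^{iz},t)|\le\coth(\frac12\Im z)$. One such chain is given by the level curves of harmonic measure in $B\setminus\overline A$. So let $d<1/10$. Choose an integer $N$ with $3d\le2\pi/N\le4d$ and put
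$$
 x_j:=2\pi j/N,\qquad z_j:=x_j+id,\qquad j\in\Z.
$$

\STEP1 We define the cells. Draw the vertical segment from $x_j$ to the first point $\varphi(\xi_j)$ at which it meets the curve $\varphi(\Real)$. Since $|\xi_j-x_j|\le d$, the sequence $(\xi_j)$ is increasing. These segments cut the closed region between $\Real$ and $\varphi(\Real)$ into closed Jordan quadrilaterals~$E_j$. By the Schoenflies theorem, $\varphi$ extends to a homeomorphism $\Phi$ of $\{\Im z\ge-1\}$ onto~$\overline\UH$ that commutes with $z\mapsto z+2\pi$ and maps $[\xi_j,\xi_{j+1}]\times[-1,0]$ onto~$E_j$. The boundary of $E_j$, and hence $E_j$ itself, lies in $[x_j-2d,x_j+6d]\times[0,d]$. Therefore,
\begin{equation}\label{EQ_cell}
 \Phi\big([\xi_{j-1},\xi_{j+2}]\times[-1,d]\big)\subset\UD(x_j,12d).
\end{equation}

For $\beta\in[0,1]^N$, extended $N$-periodically, let $\widehat D(\beta)$ be the image under $\Phi$ of the interior of $\bigcup_j[\xi_j,\xi_{j+1}]\times[-\beta_j,+\infty)$. Put $D(\beta):=\{e^{iz}:z\in\widehat D(\beta)\}\cup\{0\}$. These Jordan domains depend continuously on~$\beta$ in the sense of kernel convergence, with $D(0,\dots,0)=A$ and $D(1,\dots,1)=\UD$. Thus $\tau(D(\beta))$ is continuous, and it is strictly increasing in each variable.

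\STEP2 We choose the rates. Fix a positive integer~$m$. Given $a_1,\dots,a_N\ge0$ with $\sum a_j=a$, start from $\beta=0$ and perform $m$ \textsl{rounds} of $N$ \textsl{moves} each. The $j$-th move of a round increases $\beta_j$ until $\tau(D(\beta))$ has grown by $a_j/m$ or $\beta_j$ has reached~$1$, whichever happens first. By Step~1, the final value of $\beta$ depends continuously on~$(a_j)$. Hence the set $X_j$ of those $(a_1,\dots,a_N)$ for which the final value of $\beta_j$ is~$1$ is closed.

Every point $(a_1,\dots,a_N)$ belongs to some $X_j$ with $a_j>0$. Otherwise no move is cut short, so $\tau$ grows by~$a$ in total, and this forces the final $\beta$ to be $(1,\dots,1)$, a contradiction. By the Knaster\,--\,Kuratowski\,--\,Mazurkiewicz lemma, there is a point $(a_j)\in\bigcap X_j$. For this point the process ends at~$\UD$, so $\tau$ grows by $a=\sum a_j$. Consequently, \emph{each move in the $j$-th cell increases $\tau$ by exactly $a_j/m$}. We fix these $a_j$ and extend them $N$-periodically.

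\STEP3 Consider a move in the $j$-th cell, leading from $D$ to~$D'$. Put $\phi:=\varphi_{A,D}$ and $\tilde\phi:=\varphi_{A,D'}$. We claim that
\begin{equation}\label{EQ_move}
 \tilde\phi(z)-\phi(z)=\frac{a_j}m\int\Lambda(\phi(z)-x)\di\nu(x),\qquad z\in\UH,
\end{equation}
for a probability measure $\nu$ on $\{x\in\Real:|x-\phi(z_j)|\le Cd\}$.

The map $g:=\varphi_{D,\UD}^{-1}:\widehat D\to\UH$ extends to a homeomorphism of the closures, and $\Im g(w)\le\Im w$. On~$\Real$, the function $\Im\varphi_{D,D'}$ has mean $a_j/m$ and vanishes outside $g(E_j\cap\partial\widehat D)+2\pi\Z$. In view of~\eqref{EQ_Schwarz}, it suffices to show that $|g(w)-\phi(z_j)|\le Cd$ for $w\in E_j\cap\partial\widehat D$.

The point $\Phi^{-1}(w)$ lies in the closure of one of the rectangles $(\xi_l,\xi_{l+1})\times(-\beta_l,d)$ with $|l-j|\le1$. By~\eqref{EQ_cell}, we can therefore join $w$ to $\varphi(z_j)$ by an open arc $\Gamma\subset\widehat D\cap\UD(x_j,r)$, where $r:=12d$. The arc $g(\Gamma)$ joins $g(w)$ to $\phi(z_j)$ within $\{0<\Im z<r\}$. Let $b$ be the length of its projection onto~$\Real$. The family of vertical segments going from $g(\Gamma)$ to the line $\Im z=2r$ has modulus at least $b/(2r)$. Their preimages under~$g$ cross the annulus $r<|z-x_j|<2r$, so this modulus is at most $2\pi/\log2$. Thus $b\le Cd$, and the claim follows.

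\STEP4 We estimate the effect of one round. Since $\Im\phi(z_j)\ge d$, formulas \eqref{EQ_move} and~\eqref{EQ_kernel} show that a move in the $j$-th cell increases $\Im\phi(z_j)$ by at least $ca_j/(md)$. No move decreases it, and its total increase is at most~$d$. Hence
\begin{equation}\label{EQ_aj}
 a_j\le Cd^2.
\end{equation}

Fix $z$ with $\Im z=d$, and label the $N$ cells by the indices $j$ with $-\pi<\Re z-x_j\le\pi$. For a move in the $j$-th cell and $x\in\operatorname{supp}\nu$, put $u:=z-x_j$ and $u':=\phi(z)-x$. We integrate the estimate~\eqref{EQ_Bloch} for~$\phi$ along the path that goes from $z_j$ up to the height~$|u|$, then horizontally, and then down to~$z$. This gives
$$
 \big|(\phi(z)-z)-(\phi(z_j)-z_j)\big|\le d+2d\log(|u|/d).
$$
Together with Step~3, it follows that $|u'-u|\le C\sqrt{d|u|}$. Both $u$ and $u'$ have imaginary part at least~$d$. So the distance from the segment $[u,u']$ to $2\pi\Z$ is at least $\max\{d,\,|u|-C\sqrt{d|u|}\}\ge c|u|$, and by~\eqref{EQ_kernel},
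$$
 |\Lambda(u')-\Lambda(u)|\le Cd^{1/2}|z-x_j|^{-3/2}.
$$
Since $\sum_j|z-x_j|^{-3/2}\le Cd^{-3/2}$, we conclude from \eqref{EQ_move} and~\eqref{EQ_aj} that each round changes $\phi(z)$ by
$$
 \frac1m\Big(\sum\nolimits_ja_j\Lambda(z-x_j)+O(d)\Big).
$$
The sum over $j$ is the same for all rounds. The $m$ changes add up to $\varphi(z)-z=O(d)$, so this sum is itself $O(d)$. Thus each round changes $\phi(z)$ by $O(d/m)$ on the line $\Im z=d$. By the maximum principle, the same is true above this line.

\STEP5 When parametrized by~$\tau$, the process is a normalized chain from $A$ to~$\UD$ in which each round takes time~$a/m$. Let $m\to\infty$ along a subsequence for which these chains converge. For the limit chain $(D_t)$, the maps $\phi_t:=\varphi_{A,D_t}$ satisfy
$$
 |\phi_t(z)-\phi_s(z)|\le C(d/a)|t-s|,\qquad\Im z\ge d.
$$
By~\eqref{EQ_ODE}, for a.e.~$t$ we have $|p(e^{i\zeta},t)|\le Cd/a$ for all $\zeta\in\phi_t(\{\Im z>d\})$. By~\eqref{EQ_Bloch}, this set contains $\{\Im\zeta>2d\}$.
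\end{proof}

\section{Proof of the Main Result}

\subsection{Notation and outline of the construction}\label{SS_construction}
Fix $q\in(0,1)$, a function $f\in\clS_q$, and a $q$-q.c. extension $F:\C\to\C$ of~$f$. Put $\Omega:=f(\UD)$, so that $\tau(\Omega)=0$. We first construct a discrete analogue of the required chain.

\begin{proposition}\label{PR_domains}
There are numbers $R$ and $\kappa$ with
$$
 4\le R\le CQ^6,\qquad cQ^{-8}e^{-\frac\pi2\sqrt Q}\le\kappa\le1/12,
$$
and bounded simply connected domains $D_n\supset\overline\Omega$, $n\in\Z$, such that, with $t_n:=R^n$,
\begin{itemize}
\item[(i)] $\tau(D_n)=t_n$, and $|\varphi_{\Omega,D_n}(z)-z|\le CQt_n$ for $\Im z\ge t_n$;
\item[(ii)] $G_{D_n}\le CQ^2t_n$ outside~$\Omega$;
\item[(iii)] $G_{D_{n+1}}>3\kappa t_{n+1}$ in~$D_n$.
\end{itemize}
\end{proposition}

The natural candidates are the domains $F(e^{t}\UD)$. For them one can estimate the imaginary part of $\varphi(z)-z$ from both sides. Its real part, however, is given by a Hilbert transform and is not controlled by such estimates. (The chain formed by these domains may indeed fail to give a q.c. extension, see \cite[Sect.\,5]{GH}.) We therefore let the radius depend on the angle, and adjust it so that $\Im\varphi$ has the same mean on all intervals of a fine partition. The resulting cancellation gives~(i). A small further correction gives~(iii).

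In Sect.\,\ref{SS_existence} we join consecutive domains by Proposition~\ref{PR_interp} and use the room left by~(iii) to keep $\Re p$ away from zero.

For a positive $2\pi$-periodic step function $y$ on~$\Real$, taken to be lower semicontinuous, put
$$
 \Omega_y:=\{F(e^{iz}):\Im z>-y(\Re z)\}\cup\{0\}.
$$
This is a Jordan domain containing $\overline\Omega$. For a constant $Y>0$ we have $\Omega_Y=F(e^Y\UD)$. Let $\omega_y$ be the continuous function on~$\C$ that equals $0$ on~$\overline\Omega$, equals $1$ outside~$\Omega_y$, and is harmonic in between. It decreases when $y$ increases.

\subsection{Estimates for Green functions and harmonic measures}
The constant $\pi/2$ in Proposition~\ref{PR_domains} comes from the next lemma.

\begin{lemma}\label{LM_lower}
Let $x_0\in\Real$ and let $g:\UD(x_0,r)\to\UH$ be a q.c. embedding with dilatation at most~$K$. Suppose that in the upper half of this disk $g$ is conformal and $\Im g(z)\ge\Im z$. Then
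$$
 \text{\rm(a)}\quad\Im g(x_0)\ge c\,r\,e^{-\frac\pi2\sqrt K},\qquad\quad
 \text{\rm(b)}\quad\int_{x_0-r}^{x_0+r}\Im g(x)\di x\ge\frac{c\,r^2}K.
$$
\end{lemma}
\begin{proof}
After translating and scaling, we may assume that $x_0=0$, $r=3$, and $g(0)=i\varepsilon$ with $\varepsilon>0$.

(a) We may suppose that $\varepsilon<1$. Put $\alpha:=2/(\pi\sqrt K)$ and $\gamma(\theta):=\min\{1,|2\theta/\pi-1|\}$ for $-\pi/2\le\theta\le3\pi/2$. Define
$$
 \chi(\rho e^{i\theta}):=\begin{cases}1-\rho^\alpha\gamma(\theta),&\rho\le1,\\ \max\{0,\,2-\rho-\gamma(\theta)\},&\rho\ge1.\end{cases}
$$
This is a continuous function of class $W^{1,2}$. It equals $1$ on the segment $[0,i]$ and vanishes for $\rho\ge2$. Direct integration gives
$$
 \iint_{\C\setminus\UH}|\nabla\chi|^2=\frac{\pi\alpha}2,\qquad
 \iint_{\UH\cap\UD}|\nabla\chi|^2=\frac2{\pi\alpha}+\frac{\pi\alpha}6,\qquad
 \iint_{\UH\setminus\UD}|\nabla\chi|^2\le C.
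$$
The function $\eta:=\chi\circ g^{-1}$, extended by zero, has compact support in~$\UH$, and
$$
 \iint|\nabla\eta|^2\le K\frac{\pi\alpha}2+\frac2{\pi\alpha}+C=2\sqrt K+C.
$$
Since $|g(i)|\ge1$, the curve $g([0,i])$ meets every semicircle $\{|w|=s\}\cap\UH$ with $\varepsilon<s<1$. So the variation of $\eta$ on each of these semicircles is at least~$2$. By the Cauchy\,--\,Schwarz inequality,
$$
 \iint|\nabla\eta|^2\ge\int_\varepsilon^1\frac{4}{\pi s}\di s=\frac4\pi\log\frac1\varepsilon.
$$
Comparing the two estimates, we obtain~(a).

(b) Now let $\chi$ be a fixed smooth function supported in $\UD(0,2)$ and equal to~$1$ on $[-1,1]\times[0,1]$. Again put $\eta:=\chi\circ g^{-1}$, and write $V:=\Im g$. By Hardy's inequality,
$$
 \iint_{[-1,1]\times[0,1]}|\nabla\log V|^2\le\iint_\UH\frac{\eta(w)^2}{(\Im w)^2}\le4\iint_\UH|\nabla\eta|^2\le CK.
$$
The Cauchy\,--\,Schwarz inequality on $[-1,1]\times[0,1/K]$ then gives
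$$
 \int_{-1}^1\big|\log V(x+i/K)-\log V(x)\big|\di x\le C.
$$
Since $V(x+i/K)\ge1/K$, the mean of $\log V$ over $[-1,1]$ is at least $-\log K-C$. Jensen's inequality yields~(b).
\end{proof}

The estimates in the opposite direction involve only powers of~$Q$.

\begin{lemma}\label{LM_upper}
Let $Y>0$ and let $y\le Y$ be a step function as above. Put $V(z):=G_{\Omega_y}(F(e^{iz}))$.
\begin{itemize}
\item[(a)] We have $G_{\Omega_y}\le CQY$ outside~$\Omega$.
\item[(b)] If $y$ equals a constant $y_0$ on an open interval~$I$ with $Y\le|I|\le2Y$, then the mean of $V$ over~$I$ is at most $CQ^2\sqrt{y_0Y}$.
\item[(c)] There is an absolute constant $C_0$ such that $\omega_Y\le\frac12\omega_{Y'}$ in $\Omega_{Y'}$ whenever $\log(Y/Y')\ge C_0Q^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal K:=1$ in~$\UH$ and $\mathcal K:=Q$ elsewhere. We can write $F(e^{iz})=e^{i\widehat F(z)}$, where $\widehat F$ is a q.c. automorphism of~$\C$ with pointwise dilatation at most~$\mathcal K$. Let $v=u\circ\widehat F$, where $u\ge0$ is bounded, continuous and subharmonic in $\widehat F(\UD(x_0,2r))$. Then $v$ obeys the maximum principle. Changing variables in Caccioppoli's inequality $\iint\eta^2|\nabla u|^2\le4\iint u^2|\nabla\eta|^2$, with $\eta\circ\widehat F$ the standard radial cutoff, we obtain
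\begin{equation}\label{EQ_Cacc}
 \iint_{\UD(x_0,r)}\frac{|\nabla v|^2}{\mathcal K}\le\frac4{r^2}\iint_{\UD(x_0,2r)}v^2\,\mathcal K.
\end{equation}
This applies to $V$ in every disk, and to $\omega_Y(F(e^{iz}))$ in disks contained in $\{\Im z>-Y\}$.

(a) We may assume that $y\equiv Y$. Let $S:=\max_\Real V=V(x_0)$. Then $V(z)\le S+\max\{\Im z,0\}$ everywhere, and $V=0$ for $\Im z\le-Y$. On each circle $|z-x_0|=\rho>QY$, the oscillation of $V$ is at least~$S$. The part of this circle in the strip $-Y<\Im z<0$ has length at most~$\pi Y$. Hence for a.e. such~$\rho$,
$$
 S^2\le(\pi\rho+\pi QY)\int_{|z-x_0|=\rho}\frac{|\nabla V|^2}{\mathcal K}|\mathrm dz|
 \le2\pi\rho\int_{|z-x_0|=\rho}\frac{|\nabla V|^2}{\mathcal K}|\mathrm dz|.
$$
Integrating over $QY<\rho<r$ and using~\eqref{EQ_Cacc}, we get
$$
 \frac{S^2}{2\pi}\log\frac r{QY}\le\frac{4(S+2r)^2}{r^2}\,(2\pi r^2+4rQY)\le42(S+2r)^2.
$$
For $r:=e^{336\pi}QY$ this gives $S\le2r$, which proves~(a).

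(b) Let $x_0$ be the midpoint of~$I$. By~(a), $V\le CQY$ in $\UD(x_0,4Y)$. Since $V(x-iy_0)=0$ for $x\in I$, inequality~\eqref{EQ_Cacc} gives
$$
 \int_IV^2\di x\le y_0\iint_{\UD(x_0,2Y)}|\nabla V|^2\le Cy_0Q^2(QY)^2.
$$
Now (b) follows from the Cauchy\,--\,Schwarz inequality.

(c) Let $v(z):=\omega_Y(F(e^{iz}))$ and $Y'<Y/2$. Suppose that $v(x_0-iY')>1/2$ for some $x_0\in\Real$. Since $v=0$ in~$\UH$, the oscillation of $v$ on each circle $|z-x_0|=\rho\in(Y',Y/2)$ exceeds~$1/2$. By~\eqref{EQ_Cacc},
$$
 \frac1{8\pi}\log\frac Y{2Y'}\le\iint_{\UD(x_0,Y/2)}|\nabla v|^2\le CQ^2.
$$
This is impossible if $C_0$ is large enough. Thus $\omega_Y\le1/2$ on $\partial\Omega_{Y'}$, and the maximum principle gives~(c).
\end{proof}

\subsection{Proof of Proposition~\ref{PR_domains}}
Put
$$
 R:=C_2Q^6,\qquad t_n:=R^n,\qquad Y_n:=C_1Qt_n,\qquad M:=\lceil C_0Q^2\rceil.
$$
The absolute constants $C_1\ge1$ and $C_2\ge4$ will be chosen in Step~2.

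\STEP1 We introduce a family of domains for each $n\in\Z$. Let $N:=\lceil\pi/Y_n\rceil$ and divide $[0,2\pi]$ into equal intervals $I_1,\dots,I_N$. Then $|I_j|\le2Y_n$, and $|I_j|\ge Y_n$ unless $N=1$. For $\beta\in[Y_{n-1},Y_n]^N$, let $y$ be the periodic step function equal to $\beta_j$ inside~$I_j$. Define
\begin{equation}\label{EQ_H}
 H:=\omega_y+\frac1{QM}\sum_{m=n}^{n+M-1}\omega_{Y_m},\qquad D=D_n(\beta):=\{H<1\}.
\end{equation}
We have $\omega_y\le H\le(1+1/Q)\,\omega_y$, and $H>1$ outside~$\Omega_y$. Hence $\overline\Omega\subset D$ and $\overline D\subset\Omega_y$. The function $H$ is harmonic in $\Omega_y\setminus\overline\Omega$, so every component of~$D$ meets~$\overline\Omega$, and $D$ is connected. Since $H$ is subharmonic in the Jordan domain~$\Omega_y$, the domain $D$ is simply connected.

The curve $\partial\Omega_y$ depends continuously on~$\beta$ in the Hausdorff metric. By Beurling's boundary estimate for harmonic measure (see \cite[Ch.\,III]{GM}) and the maximum principle, $\omega_y$ and hence $H$ depend continuously on~$\beta$ in the uniform norm. Near each point of~$\partial D$, the non-constant harmonic function $H-1$ takes both signs. Therefore $D_n(\beta)$ is continuous in the sense of kernel convergence. In particular, the function
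$$
 V_\beta(x):=G_D(F(e^{ix}))=\Im\varphi_{\Omega,D}(x),\qquad x\in\Real,
$$
is continuous in $(\beta,x)$. Since $D\subset\Omega_y$, the upper bounds of Lemma~\ref{LM_upper}\,(a),\,(b) hold for $G_D$ and~$V_\beta$. In particular, (ii) holds for every~$\beta$.

To get lower bounds, note that $D\supset D^*:=\{\omega_y<Q/(Q+1)\}$. Map $\Omega_y\setminus\overline\Omega$ conformally onto a round annulus with inner boundary $|\zeta|=1$ corresponding to~$\partial\Omega$. The radial map $\zeta\mapsto\zeta|\zeta|^{-1/(Q+1)}$, transferred back and extended by the identity on~$\overline\Omega$, is a homeomorphism $\Theta:\Omega_y\to D^*$. Outside $\overline\Omega$ its dilatation is $1+1/Q$. Since the unit circle is removable, $\Theta\circ F$ is quasiconformal with dilatation at most $Q+1$. Lifting $f_D^{-1}\circ\Theta\circ F$, we see that $\varphi_{\Omega,D}$ extends to a q.c. embedding of $\{\Im z>-y(\Re z)\}$ into~$\UH$ with dilatation at most $Q+1$. Lemma~\ref{LM_lower} applies to this extension. By its part~(a),
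\begin{equation}\label{EQ_Vlower}
 V_\beta(x)\ge c\,Y_{n-1}e^{-\frac\pi2\sqrt Q}\quad\text{for all }x\in\Real.
\end{equation}

\STEP2 We choose~$\beta$. Let $m_j(\beta)$ be the mean of $V_\beta$ over~$I_j$. If $N=1$, then $y$ is constant, and $m_1$ is also the mean over an interval whose length is a multiple of~$2\pi$ lying in $[Y_n,2Y_n]$. So in all cases Lemma~\ref{LM_lower}\,(b) with $r:=Y_n/2$ and Lemma~\ref{LM_upper}\,(b) give
\begin{align*}
 m_j(\beta)&\ge cY_n/Q=cC_1t_n&&\text{if }\beta_j=Y_n,\\
 m_j(\beta)&\le CQ^2Y_n/\sqrt R=CC_1C_2^{-1/2}\,t_n&&\text{if }\beta_j=Y_{n-1}.
\end{align*}
Here $c$ and $C$ do not depend on $C_1$, $C_2$. Choose $C_1$ so that $cC_1\ge1$, and then $C_2$ so that $CC_1C_2^{-1/2}\le1$. By the Poincar\'e\,--\,Miranda theorem, there is $\beta$ with $m_j(\beta)=t_n$ for all~$j$. Let $D_n$, $y_n$, and $H_n$ be the corresponding $D$, $y$, and~$H$.

The mean of $V_\beta$ over a period is~$t_n$, so $\tau(D_n)=t_n$. The periodic function $W(x):=\int_0^x(V_\beta-t_n)$ vanishes at the endpoints of each~$I_j$. Since $V_\beta\ge0$, it follows that $|W|\le t_n|I_j|\le2t_nY_n$. Integrating by parts in~\eqref{EQ_Schwarz} and using~\eqref{EQ_kernel}, we get
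$$
 |\varphi_{\Omega,D_n}(z)-z-it_n|\le\frac1{2\pi}\int_0^{2\pi}|\Lambda'(z-x)W(x)|\di x\le\frac{2t_nY_n}{\sinh\Im z}.
$$
For $\Im z\ge t_n$ the right-hand side is at most $2Y_n$. This proves~(i).

\STEP3 It remains to prove~(iii). We have $y_n\le Y_n\le y_{n+1}$, and so $\omega_{y_{n+1}}\le\omega_{Y_n}\le\omega_{y_n}$. By Lemma~\ref{LM_upper}\,(c), $\omega_{Y_{n+M}}\le\frac12\omega_{Y_n}$ in $\Omega_{Y_n}\supset D_n$. The sums in~\eqref{EQ_H} telescope, and in $D_n$ we obtain
\begin{align*}
 H_n-H_{n+1}&=\omega_{y_n}-\omega_{y_{n+1}}+\frac{\omega_{Y_n}-\omega_{Y_{n+M}}}{QM}\\
 &\ge\omega_{y_n}-\omega_{Y_n}+\frac{\omega_{Y_n}}{2QM}\ge\frac{\omega_{y_n}}{2QM}\ge\frac{H_n}{4QM}.
\end{align*}
Thus $H_{n+1}<1-1/(4QM)$ in~$D_n$. On the other hand, \eqref{EQ_Vlower} and the minimum principle give
$$
 G_{D_{n+1}}\ge c\,Y_ne^{-\frac\pi2\sqrt Q}\,(1-H_{n+1})\quad\text{in }D_{n+1}.
$$
Since $Y_n\ge cQ^{-5}t_{n+1}$ and $QM\le CQ^3$, assertion~(iii) holds with $\kappa:=cQ^{-8}e^{-\frac\pi2\sqrt Q}$ for a sufficiently small~$c$.\qed

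\subsection{Proof of Theorem~\ref{TH_MAIN}: existence}\label{SS_existence}
We keep the notation of Proposition~\ref{PR_domains}. Fix $n\in\Z$ and put
$$
 T:=t_{n+1},\qquad s:=\kappa t_n=\kappa T/R,\qquad A:=D_n^{[s]},\qquad B:=D_{n+1}^{[3\kappa T-s]}.
$$
Then $A$ and $B$ are Jordan domains, and $\overline A\subset D_n\subset B$ by~(iii). Moreover,
$$
 a:=\tau(B)-\tau(A)=(1-3\kappa)T-t_n+2s\in[T/2,\,T].
$$

\STEP1 We verify the hypothesis of Proposition~\ref{PR_interp}. Write $\varphi_n:=\varphi_{\Omega,D_n}$ and $\psi:=\varphi_{D_n,D_{n+1}}$. By (ii) and~\eqref{EQ_Bloch}, every $\zeta$ with $\Im\zeta\ge CQ^2T$ has the form $\varphi_n(z)$ with $\Im z>T$. For such~$\zeta$, assertion~(i) gives
$$
 |\psi(\zeta)-\zeta|=|\varphi_{n+1}(z)-\varphi_n(z)|\le CQT.
$$
Again by (ii) and~\eqref{EQ_Bloch}, $|\psi'(\zeta)-1|\le CQ^2T/\Im\zeta$ in~$\UH$. We integrate this down to the height~$s$. Since $\log(CQ^2T/s)\le C\sqrt Q$, we get $|\psi(\zeta)-\zeta|\le CQ^{5/2}T$ for $\Im\zeta\ge s$. Finally, $\varphi_{A,B}(z)=\psi(z+is)-i(3\kappa T-s)$. Hence
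$$
 |\varphi_{A,B}(z)-z|\le d:=CQ^{5/2}T\quad\text{for all }z\in\UH.
$$

\STEP2 Let $g_t$, $\tau(A)\le t\le\tau(B)$, be the Riemann maps of the chain given by Proposition~\ref{PR_interp}, and let $p$ be its Herglotz function. Put $\mu:=s/a$, so that $\kappa/R\le\mu\le1$.

For $z$ with $\Im z\ge s$, compare $p:=p(e^{iz},t)$ with $p_0:=p(e^{iz_0},t)$, where $z_0:=\Re z+i\max\{\Im z,2d\}$. We have $|p_0|\le CQ^{5/2}$. By the Schwarz\,--\,Pick lemma, the hyperbolic distance between $p$ and~$p_0$ is at most $\log(2d/s)$, and $2d/s\le CQ^{5/2}/\mu$. Therefore, by~\eqref{EQ_hyp},
\begin{equation}\label{EQ_p}
 |p|^2\le2|p_0|^2+2|p-p_0|^2\le CQ^5\,\frac{\mu+\Re p}{\mu}\qquad(\Im z\ge s).
\end{equation}

\STEP3 Let $\sigma(t):=2s-\mu\,(t-\tau(A))$. This function decreases from $2s$ to~$s$. The maps $h_t(z):=g_t(e^{-\sigma(t)}z)$ have increasing images, which start at $A^{[2s]}=D_n^{[3\kappa t_n]}$ and end at $B^{[s]}=D_{n+1}^{[3\kappa t_{n+1}]}$. They satisfy
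$$
 \partial h_t(z)/\partial t=zh_t'(z)\big(p(e^{-\sigma(t)}z,t)+\mu\big),\qquad \log h_t'(0)=t-\sigma(t).
$$
After a linear change of time we obtain a normalized chain. The values of its Herglotz function have the form $\tilde p=(p+\mu)/(1+\mu)$, where $p$ satisfies~\eqref{EQ_p}. Consequently,
\begin{equation}\label{EQ_final}
 1-\Big|\frac{\tilde p-1}{\tilde p+1}\Big|^2=\frac{4\Re\tilde p}{|\tilde p+1|^2}\ge c\,\frac{\mu+\Re p}{1+|p|^2}\ge\frac{c\mu}{Q^5}\ge c\,Q^{-19}e^{-\frac\pi2\sqrt Q}.
\end{equation}

\STEP4 The chain constructed for the index~$n$ is defined for $(1-3\kappa)t_n\le t\le(1-3\kappa)t_{n+1}$, and it ends at the domain where the next one starts. Together these chains form a normalized chain on $(0,+\infty)$. By~(iii), all its domains contain~$\Omega$. Since $\tau(\Omega)=0$, adding $\Omega$ at $t=0$ gives a normalized chain on $[0,+\infty)$. Its Riemann maps form a Loewner chain with initial element~$f$. The Herglotz function equals~$1$ at the origin and, by~\eqref{EQ_final}, satisfies~\eqref{EQ_Becker} with
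$$
 1-k=c\,Q^{-19}e^{-\frac\pi2\sqrt Q}.
$$
This proves the left inequality in~\eqref{EQ_main}, with or without the normalization $p(0,t)=1$. In particular, $k_*=1$.\qed

\subsection{Proof of Theorem~\ref{TH_MAIN}: sharpness}\label{SS_sharp}
We compare how close the values at two antipodal points can be for a function with a Becker extension and for a function in~$\clS_q$. No normalization of the Herglotz function is assumed here.

\begin{lemma}\label{LM_antipodal}
If $f\in\clS$ has a $k$-q.c. Becker extension, then
$$
 \Big|1-\frac{f(z)}{f(-z)}\Big|\ge\frac{1-k}{24}\quad\text{for }0<|z|\le1.
$$
\end{lemma}
\begin{proof}
By continuity we may assume that $|z|$ is less than~$1$, and by the minimum principle that it is close to~$1$. Put $K:=(1+k)/(1-k)$. Let $(f_t)$ be a Loewner chain with $f_0=f$ satisfying~\eqref{EQ_Becker}. Since $U(k)$ is convex, the Loewner\,--\,Kufarev ODE gives
$$
 w_1:=f_t^{-1}(f(z))=ze^{-tb_1},\qquad w_2:=f_t^{-1}(f(-z))=-ze^{-tb_2},\qquad b_j=b_j(t)\in U(k).
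$$
The functions $h_j:=t\Re b_j$ are continuous in~$t$ and lie between $t/K$ and~$Kt$. Choose $t$ with $h_1h_2=K^{-2}$. The hyperbolic diameter of $U(k)$ is $\log K^2$, so~\eqref{EQ_hyp} gives $t|b_1-b_2|\le1$. This has two consequences. First, $\Re(w_1/w_2)<0$, and hence $|1-w_1/w_2|\ge1$. Second, $h_1,h_2\le2$, and hence $1-|w_j|^2\ge1-e^{-2h_j}\ge h_j/3$.

For $g:=f_t/f_t'(0)\in\clS$, Goluzin's inequality (see \cite[Ch.\,4]{Duren}) gives
$$
 \Big|\frac1{g(w_1)}-\frac1{g(w_2)}\Big|\ge\Big|\frac1{w_1}-\frac1{w_2}\Big|\sqrt{(1-|w_1|^2)(1-|w_2|^2)}.
$$
Multiplying this by $|g(w_1)|\ge|w_1|/4$, we obtain
$$
 \Big|1-\frac{f(z)}{f(-z)}\Big|\ge\frac14\Big|1-\frac{w_1}{w_2}\Big|\frac{\sqrt{h_1h_2}}3\ge\frac1{12K}\ge\frac{1-k}{24}.
$$
This is the required estimate.
\end{proof}

\begin{lemma}\label{LM_example}
For every $q\in(0,1)$ there is $f\in\clS_q$ with $|1-f(i)/f(-i)|\le Ce^{-\frac\pi2\sqrt Q}$.
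\end{lemma}
\begin{proof}
We write $Z=X+iY$. Fix a q.c. map $u+iv$ of the half-strip $\{X>0,\,|Y|<1\}$ onto the rectangle $(0,1)\times(-1,1)$ that is the identity on $[-i,i]$ and sends $\infty$ to $1+i$. To construct one, take the conformal map that fixes $\pm i$ and sends $\infty$ to $1+i$. By reflection, it restricts to a diffeomorphism of $[-i,i]$, which we undo by a change of the vertical coordinate. The dilatation $K_1$ of $u+iv$ is an absolute constant. We may assume that $Q\ge K_1$, since otherwise $f(z)=z$ will do.

Put $s:=\sqrt Q$, $b:=1+K_1/s$, and
\begin{gather*}
 P:=\{|Y|<1,\ X>s|Y|\},\qquad P^*:=\{|X|<s,\ |X|/s<Y<b\},\\
 \Sigma:=\{|Y|<1\}\cup\{|X|<s,\ |Y|<b\}.
\end{gather*}
The two segments $X=\pm sY$, $|Y|<1$, divide $\Sigma$ into the four domains $\pm P$, $\pm P^*$. The image $\Pi$ of~$\Sigma$ under $Z\mapsto Z^2$ is a Jordan domain on the sphere. A cross-cut divides it into the conformal images of $P$ and~$P^*$. Define a sense-reversing homeomorphism $J:P\to P^*$ by
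$$
 J(Z):=\begin{cases}sY+iX/s,&X\le s,\\ s\,v(Z-s)+i\big(1+K_1u(Z-s)/s\big),&X\ge s.\end{cases}
$$
Its dilatation is $Q$ in the first part and at most $K_1\cdot(Q/K_1)=Q$ in the second. On the two slanted sides of~$P$ we have $J(Z)=\pm Z$, and $J(\infty)=s+ib$.

Let $\phi$ map $\UD\cap\UH$ conformally onto~$P$ with $\phi(0)=\infty$ and $\phi(\pm1)=s\pm i$. By symmetry, $\phi(i)=0$. Let $\chi$ map $\Pi$ conformally onto~$\UH$ with $\chi(\infty)=0$ and $\chi((s+ib)^2)=\infty$. For $z\in\UH$, put
$$
 F(z):=\begin{cases}\chi\big(\phi(z)^2\big),&|z|\le1,\\ \chi\big(J(\phi(1/\bar z))^2\big),&|z|\ge1.\end{cases}
$$
The two formulas agree for $|z|=1$. Hence $F$ is a $q$-q.c. automorphism of~$\UH$ fixing $0$ and~$\infty$. By reflection it extends to a $q$-q.c. automorphism of~$\C$ that is conformal in~$\UD$. After multiplying $\chi$ by a positive constant, we have $f:=F|_\UD\in\clS_q$.

Write $f(i)=\chi(0)=re^{i\theta}$ with $0<\theta<\pi$. Then $f(-i)=re^{-i\theta}$. Under $Z\mapsto\chi(Z^2)$, the positive half-axis corresponds to the ray $\{X\ge s,\,Y=1\}$, the segment $[s+i,s+ib)$, and their images under $Z\mapsto-Z$. So the harmonic function $\pi-\arg\chi(Z^2)$ vanishes on the open horizontal sides of the rectangle $\{|X|<s,\,|Y|<b\}$, and it is bounded by~$\pi$. The harmonic measure of the vertical sides at the center of this rectangle is at most $Ce^{-\pi s/(2b)}$; see \cite[Ch.\,IV]{GM}. Since $s/b\ge s-K_1$, we conclude that
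$$
 |1-f(i)/f(-i)|=2\sin\theta\le2(\pi-\theta)\le Ce^{-\pi s/2},
$$
as claimed.
\end{proof}

If the function from Lemma~\ref{LM_example} has a $k$-q.c. Becker extension, then Lemma~\ref{LM_antipodal} gives $1-k\le Ce^{-\frac\pi2\sqrt Q}$. This is the right inequality in~\eqref{EQ_main}, and Theorem~\ref{TH_MAIN} is proved.\qed

\end{document}
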